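# A short proof of Sam's theorem on linear resolutions over Littlewood varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam proved that a family of modules over Littlewood varieties, including all powers of the ideal of maximal minors, have linear free resolutions, and that their Koszul duals are oscillator representations of orthosymplectic Lie superalgebras. We give a short proof of this theorem and of its analogue for varieties of complexes. The Lie superalgebra homology involved is a polynomial functor of a vector space $E$. When $E$ is made odd, the superalgebra becomes a classical Lie algebra and the representation becomes finite-dimensional, so Kostant's theorem applies. In the range of dimensions considered by Sam, the only Weyl group elements that contribute are shuffles, and the theorem can be read off.

## 1. The theorem

The field $\mathbf k$ is algebraically closed of characteristic $0$. A partition $\lambda$ has transpose $\lambda^\dagger$, length $\ell(\lambda)=\lambda_1^\dagger$ and Schur functor $\mathbf S_\lambda$. We write $\Pi V$ for a vector space $V$ regarded as odd. Sections 1–4 treat the symplectic and orthogonal cases together, and Section 5 treats varieties of complexes.

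### 1.1. The objects

Let $V$ be a symplectic or orthogonal space, with isometry group $G(V)$ and Lie algebra $\mathfrak a(V)$. Put $m=\lfloor \dim V/2\rfloor$. As usual, $V$ has type C if it is symplectic, and type B or D if it is orthogonal of odd or even dimension.

For $\ell(\beta)\le m$, let $V_\beta=\mathbf S_{[\beta]}(V)$ be the irreducible $G(V)$-module indexed by $\beta$. Over $\mathfrak a(V)$ it is the irreducible module $L(\beta)$ of highest weight $\beta$, with one exception: in type D with $\beta_m>0$, it is the sum of $L(\beta)$ and its conjugate by a reflection.

Let $\dim E=n$ with $1\le n\le m$, and put $d=m-n$ and $G=\mathrm{GL}(E)\times G(V)$. Fix $k\ge1$ and write
$$E_\alpha=(\det E)^k\otimes \mathbf S_\alpha E .$$
This is zero exactly when $\ell(\alpha)>n$.

**The ring.** Let $Q=\bigwedge^2$ if $V$ is symplectic and $Q=\operatorname{Sym}^2$ if $V$ is orthogonal. Then $Q(E)$ is the space of $G(V)$-invariant quadrics in $\operatorname{Sym}(E\otimes V)$. The Littlewood variety has coordinate ring
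$$B=\operatorname{Sym}(E\otimes V)/(Q(E)).$$
It is a complete intersection, and $B\cong\bigoplus_{\ell(\gamma)\le n}\mathbf S_\gamma E\otimes V_\gamma$ [SW, §2].

**The superalgebra.** Let $\mathfrak s$ be the orthosymplectic Lie superalgebra of $E\oplus\Pi V\oplus E^*$. It is graded in degrees $-2,\dots,2$, with
$$\mathfrak s_0=\mathfrak{gl}(E)\times\mathfrak a(V),\qquad \mathfrak g:=\mathfrak s_1\oplus\mathfrak s_2=(E^*\otimes \Pi V)\oplus Q(E^*).$$
Being a complete intersection of quadrics, $B$ is Koszul, and its Koszul dual is $\mathrm U(\mathfrak g)$ [Av, §10.2]. A graded $\mathrm U(\mathfrak g)$-module $N$ and a graded $B$-module $M$ therefore give the usual linear complexes
$$\mathbf L(N)_j=N_j^*\otimes B(-j),\qquad \mathbf R(M)_j=M_j^*\otimes \mathrm U(\mathfrak g)(-j).$$

**The representations.** Let $U$ be a $2k$-dimensional space with a form of the same symmetry as that of $V$. Then $U\otimes V$ is an orthogonal space of even dimension. Let $\Delta(U\otimes V)$ be its spinor module. The oscillator representation of $\mathfrak a(U)\times\mathfrak s$, recalled in §3, is
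$$\Omega=(\det E^*)^k\otimes\operatorname{Sym}(U\otimes E^*)\otimes\Delta(U\otimes V).$$
For $\ell(\lambda)\le k$, let $U_\lambda$ be the irreducible $\mathfrak a(U)$-module of highest weight $\lambda$, or of highest weight $\lambda+(\frac12,\dots,\frac12)$ if $V$ has type B. Put
$$N_\lambda=\operatorname{Hom}_{\mathfrak a(U)}(U_\lambda,\Omega).$$
This is Sam's $\mathcal N^k_\lambda$. We grade it so that its lowest degree is $0$.

By Howe duality ([CW, §5.3], [CKW, Appendix A]), $N_\lambda$ is an irreducible $\mathfrak s$-module when $\lambda_{n+1}\le m$, except that it is a sum of two irreducibles in type D when $\ell(\lambda)<k$. As in [S16], this is quoted background. Our proofs do not use it.

The model $\Delta(U\otimes V)=\bigwedge(U^-\otimes V)$, with $U^-\subset U$ maximal isotropic, gives a compatible action of $G$ on $N_\lambda$. In the orthogonal cases this action may be twisted by $\det V$; we fix the choice in §4.

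**The geometric modules.** Put $\beta^0=(k-\lambda^\dagger_m,\dots,k-\lambda^\dagger_1)$. Suppose $\lambda_1\le d$, so that the first $n$ entries of $\beta^0$ equal $k$. Let $\mathcal R$ be the tautological bundle on the Grassmannian of isotropic $n$-planes in $V$. Sam's module $\mathcal M^k_{\lambda^\dagger}$ is
$$\mathcal M=H^0\Big(\operatorname{Sym}(E\otimes\mathcal R^*)\otimes(\det E\otimes\det\mathcal R^*)^k\otimes \mathbf S_{[k-\lambda_d^\dagger,\dots,k-\lambda_1^\dagger]}(\mathcal R^\perp/\mathcal R)\Big).$$
The Cauchy formula and the Borel–Weil theorem give
$$\mathcal M_i\cong\bigoplus_{|\gamma|=i,\ \ell(\gamma)\le n}E_\gamma\otimes V_{\beta^0+\gamma}.\tag{1}$$

### 1.2. Statements

**Theorem 1** (Sam [S16, Theorems 3.1.6, 3.3.2, 4.1.5, 4.3.1]). *Let $\ell(\lambda)\le k$ and $\lambda_{n+1}\le m$, and put $\mu=(\lambda^\dagger_{m+1},\lambda^\dagger_{m+2},\dots)$.*

**(a)** *The $\mathrm U(\mathfrak g)$-module $N_\lambda$ is generated in degree $0$. If $\lambda_m^\dagger\ge n$, it is free. Otherwise it has minimal relations in exactly one degree, namely $\lambda^\dagger_m-\lambda^\dagger_{m+1}+1$, so it is linearly presented if and only if $\lambda^\dagger_m=\lambda^\dagger_{m+1}$.*

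**(b)** *If $\lambda^\dagger_m=\lambda^\dagger_{m+1}$, then $\mathbf L(N_\lambda)$ is the first linear strand of the minimal free resolution of $M=H_0(\mathbf L(N_\lambda))$. This $M$ is the unique $G$-equivariant $B$-module generated in degree $0$, with linear relations, such that*
$$M_0\cong E_{\mu^\dagger}\otimes V_{\beta^0},\qquad M_1\cong E_{(\mu_1+1,\mu_2,\dots)^\dagger}\otimes V_{\beta^0+(1)}.$$

*Suppose further that $\lambda_1\le d$.*

**(c)** *We have $M\cong\mathcal M$, and $\mathbf L(N_\lambda)$ is its minimal free resolution. Thus $\mathcal M$ has a linear resolution over $B$, with Koszul dual $N_\lambda$. For $\lambda^\dagger=(k^d)$, the module $\mathcal M$ is, up to a degree shift, the $k$-th power of the ideal $I\subset B$ of maximal minors.*

**(d)** *The complex $\mathbf R(\mathcal M)$ is the minimal free resolution of $N_\lambda$. The action of $\mathfrak g$ on it extends to $\mathfrak s$, and each term is a direct sum of parabolic Verma modules.*

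The "if and only if" in (a) is printed in [S16] without setting aside the free case. The proviso is needed: for $V$ symplectic, $n=m=k=1$ and $\lambda=(1)$, the module $N_\lambda\cong\bigwedge V$ is free. Sam's formula for the relations agrees with ours and vanishes in the free case.

We deduce Theorem 1 from a formula for all the homology of every $N_\lambda$.

**Theorem 2.** *As $\mathfrak s_0$-modules,*
$$H_i(\mathfrak g,N_\lambda)\cong\bigoplus_{|\gamma|=i,\ \ell(\gamma)\le n}E_\alpha^*\otimes V_\beta,$$
*where the partition $\gamma$ determines $\alpha$ and $\beta$ by*
$$\alpha^\dagger_s=\gamma^\dagger_s+\lambda^\dagger_{m+s-\gamma^\dagger_s}\quad(s\ge1),\qquad \beta_j=k+\gamma_j-\lambda^\dagger_{m+1-j+\gamma_j}\quad(1\le j\le m).\tag{2}$$

### 1.3. Previous work and what is new

The only earlier proof of Theorem 1 that I know is Sam's. It embeds $\mathfrak g$ in an auxiliary superalgebra and compares two Hochschild–Serre spectral sequences. Its inputs are two super analogues of Kostant's theorem: one for oscillator modules over a different nilpotent subalgebra ([CKW]; see also [SSW]), and one for tensor modules of the general linear superalgebra [CKL]. An inequality for border strips, using a different modification rule in each type, then bounds the homology from above.

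What is new here is that all of this can be replaced by one application of Kostant's original theorem for finite-dimensional Lie algebras. The proof needs no spectral sequences, no modification rules and no previously computed homology of oscillator or tensor modules. It also gives more: [S16] determines $H_i(\mathfrak g,N_\lambda)$ when $i\le1$ or $\lambda_1\le d$, whereas Theorem 2 covers all $i$ and $\lambda$.

The technique of changing parity is well known. The comparison in Lemma 3 is the elementary first step of super duality [CLW], and a recent use of the same principle is in [KS]. Sam himself applied Kostant's theorem, with trivial coefficients, to the ordinary Lie algebras that appear below [S15]. The observation that shortens the proof is that changing the parity of $E$ makes the coefficient module $N_\lambda$ finite-dimensional.

## 2. Four classical results

**Koszul duality** [PP, Ch. 2, §3]. Let $N$ be a nonnegatively graded $\mathrm U(\mathfrak g)$-module with finite-dimensional pieces. The complex $\mathbf L(N)$ is the graded dual of the Koszul complex computing $\operatorname{Tor}^{\mathrm U(\mathfrak g)}(\mathbf k,N)$. Hence, equivariantly,
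$$H_j(\mathbf L(N))_{i+j}\cong \big(H_i(\mathfrak g,N)_{i+j}\big)^*.\tag{3}$$
If $\mathbf L(N)$ is a resolution of $M$, then $\mathbf R(M)$ is a resolution of $N$.

**Schur–Weyl duality for superspaces** (Sergeev, Berele–Regev; see [CW, §3.2]). For a finite-dimensional superspace $X$, every tensor power of $X$ is a semisimple $\mathfrak{gl}(X)$-module. Its simple summands are the nonzero $\mathbf S_\alpha X$ of that degree. For an ordinary vector space $Y$, we have $\mathbf S_\alpha(\Pi Y)\cong\mathbf S_{\alpha^\dagger}Y$ up to parity.

**Skew Howe duality** [Ho]. Let $V'$ have the same type as $V$, and put $m'=\lfloor\dim V'/2\rfloor$. If $\ell(\lambda)\le k$ and $\lambda_1\le m'$, then as $\mathfrak a(V')$-modules
$$\operatorname{Hom}_{\mathfrak a(U)}\big(U_\lambda,\Delta(U\otimes V')\big)\cong V'_\Lambda,\qquad \Lambda=(k-\lambda^\dagger_{m'},\dots,k-\lambda_1^\dagger).\tag{4}$$
In all three types, this is the decomposition of the spinor module [Pa, §2] for the symmetric pair $\mathfrak a(U\oplus V')\supset\mathfrak a(U)\times\mathfrak a(V')$.

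**Kostant's theorem** [Ko, Theorem 5.14]. Let $\mathfrak l\oplus\mathfrak n$ be a parabolic subalgebra of a reductive Lie algebra, whose nilradical $\mathfrak n$ is spanned by negative root vectors. Let $L(\Lambda)$ be a finite-dimensional irreducible module. Then $H_i(\mathfrak n,L(\Lambda))$ is the direct sum of the irreducible $\mathfrak l$-modules of highest weights $w(\Lambda+\rho)-\rho$. Here $w$ runs over the Weyl group elements of length $i$ for which $w(\Lambda+\rho)$ is strictly dominant for $\mathfrak l$.

## 3. Proof of Theorem 2

### Step 1. Change the parity of $E$

The definitions of $\mathfrak s$, $\mathfrak g$, $\Omega$ and $N_\lambda$ make sense with any finite-dimensional superspace $X$ in place of $E^*$. Let $\mathfrak s(X)$ be the orthosymplectic superalgebra of $X^*\oplus\Pi V\oplus X$. Its positive part is $\mathfrak g(X)=(X\otimes\Pi V)\oplus Q(X)$. Put
$$\Omega(X)=\operatorname{Sym}(U\otimes X)\otimes\Delta(U\otimes V),$$
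with all operations taken in the super sense.

On $\Omega(X)$, the space $U\otimes X$ acts by multiplication, $U\otimes X^*$ by derivations, and $U\otimes \Pi V$ by Clifford multiplication. Symmetrized quadratic expressions in these operators give the commuting actions of $\mathfrak a(U)$ and $\mathfrak s(X)$. In particular, if $(u_r)$ and $(u^r)$ are dual bases of $U$, then $\mathfrak g(X)$ acts by the operators
$$\sum_r(u_r\otimes x)(u^r\otimes y),\qquad x\in X,\quad y\in \Pi V\oplus X.\tag{5}$$
The subalgebra $\mathfrak{gl}(X)$ acts by its natural action plus $k$ times the supertrace. For $X=E^*$, this character is the factor $(\det E^*)^k$ in $\Omega$.

Put $N_\lambda(X)=\operatorname{Hom}_{\mathfrak a(U)}(U_\lambda,\Omega(X))$. Let
$$C(X)=\textstyle\bigwedge^\bullet\mathfrak g(X)\otimes N_\lambda(X)$$
be the Chevalley–Eilenberg complex, and let $\mathcal H_i(X)$ be its homology. On both we use the natural action of $\mathfrak{gl}(X)$, with the supertrace character removed.

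**Lemma 3.** *Let $E'$ be a vector space of dimension $q$, and let $\alpha$ be a partition with $\ell(\alpha)\le n$ and $\alpha_1\le q$. The multiplicity space of $\mathbf S_\alpha(E^*)$ in $\mathcal H_i(E^*)$ is isomorphic, as an $\mathfrak a(V)$-module, to that of $\mathbf S_{\alpha^\dagger}(E'^*)$ in $\mathcal H_i(\Pi E'^*)$.*

*Proof.* Take $X=E^*\oplus\Pi E'^*$. Then $C(X)$ is a complex of $\mathfrak{gl}(X)\times\mathfrak a(V)$-modules. Over $\mathfrak{gl}(X)$, each term is a direct sum of summands of tensor powers of $X$. Schur–Weyl duality gives
$$\mathcal H_i(X)=\bigoplus_\pi \mathbf S_\pi X\otimes K_\pi$$
for certain $\mathfrak a(V)$-modules $K_\pi$.

The complex is graded by its degrees in $E^*$ and in $E'^*$. By (5), its part of degree $0$ in $E'^*$ is $C(E^*)$, and its part of degree $0$ in $E^*$ is $C(\Pi E'^*)$. Taking these parts in homology gives
$$\mathcal H_i(E^*)=\bigoplus_\pi\mathbf S_\pi(E^*)\otimes K_\pi,\qquad \mathcal H_i(\Pi E'^*)=\bigoplus_\pi\mathbf S_{\pi^\dagger}(E'^*)\otimes K_\pi .$$
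So both multiplicity spaces are $K_\alpha$. ∎

### Step 2. Apply Kostant's theorem

Take $X=\Pi E'^*$ with $q>\lambda_1$, and put $V'=E'\oplus V\oplus E'^*$. The superspace $X^*\oplus\Pi V\oplus X=\Pi V'$ is purely odd, so $\mathfrak s(X)$ is the ordinary Lie algebra $\mathfrak a(V')$. Its subalgebra $\mathfrak g(X)$ is the nilradical of a parabolic with Levi factor $\mathfrak{gl}(E')\times\mathfrak a(V)$. We list the $E'$-coordinates of a weight first, so that $\mathfrak g(X)$ is spanned by negative root vectors. Moreover,
$$\Omega(X)=\textstyle\bigwedge(U\otimes E'^*)\otimes\Delta(U\otimes V)=\Delta(U\otimes V').$$
Thus $N_\lambda(X)$ is the finite-dimensional module $V'_\Lambda$ of (4), with $m'=m+q$.

Let $\kappa=0,\frac12,1$ in types C, B, D respectively. Then $\rho=(m+q-\kappa,\dots,1-\kappa)$ and
$$\Lambda+\rho=(h_{m+q},\dots,h_1),\qquad h_t=k-\lambda_t^\dagger+t-\kappa,\qquad 0\le h_1<h_2<\cdots .$$

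Apply Kostant's theorem to $L(\Lambda)$. The supertrace character is now $(\det E')^k$. So the summand indexed by $w$ is $(\det E')^k\otimes\mathbf S_{\alpha^\dagger}(E'^*)\otimes L(\beta)$, where
$$w(\Lambda+\rho)-\rho=(k-\alpha_q^\dagger,\dots,k-\alpha_1^\dagger\mid\beta_1,\dots,\beta_m).\tag{6}$$
Here $\alpha$ is a partition, because $C(X)$ is polynomial in $E'^*$. By Lemma 3, we need only the summands with $\alpha_1^\dagger\le n$.

### Step 3. Only shuffles contribute

Suppose $\alpha^\dagger_1\le n$. Since $n\le m$, the smallest $E'$-coordinate of $w(\Lambda+\rho)$ satisfies
$$k-\alpha_1^\dagger+m+1-\kappa\ge k>0 .$$
The $V$-coordinates are positive by strict dominance, except possibly the last one in type D. Hence $w$ changes no signs in types B and C. In type D it changes at most one sign, and therefore none. So $w$ is a permutation.

Since $w(\Lambda+\rho)$ decreases on each of the two blocks, $w$ is a shuffle. Shuffles are indexed by the partitions $\gamma$ with $\ell(\gamma)\le m$ and $\gamma_1\le q$ [Ma, I.1.7]. The shuffle indexed by $\gamma$ has length $|\gamma|$, and it places

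- $h_{m+1-j+\gamma_j}$ in the $j$-th position of the $V$-block, counted from the left;
- $h_{m+s-\gamma_s^\dagger}$ in the $s$-th position of the $E'$-block, counted from the right.

Every shuffle occurs in Kostant's theorem. Substituting these entries into (6) gives exactly (2). In particular $\gamma\subseteq\alpha$, so $\ell(\gamma)\le n$.

In types B and C we have $V'_\Lambda=L(\Lambda)$ and $V_\beta=L(\beta)$. In type D there are two cases.

- If $\ell(\lambda)=k$, then $V'_\Lambda=L(\Lambda)$ and $h_1=0$. This zero stays in the last position, since the other coordinates are positive. So $\beta_m=0$ and $V_\beta=L(\beta)$.
- If $\ell(\lambda)<k$, then all $h_t$ are positive, so $\beta_m>0$. The second constituent of $V'_\Lambda$ is the conjugate of $L(\Lambda)$ by a reflection of $V$. That reflection preserves $\mathfrak g(X)$ and centralizes $\mathfrak{gl}(E')$. Hence the second constituent contributes the conjugate of each $L(\beta)$, and together they give $V_\beta$.

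Formula (2) does not depend on $q$, and $q$ may be taken arbitrarily large. Lemma 3 now gives Theorem 2. ∎

## 4. Proof of Theorem 1

Write $N=N_\lambda$.

**(a)** Put $e=\lambda_m^\dagger-\lambda_{m+1}^\dagger+1$. Taking $\gamma=\varnothing$ and $\gamma=(1)$ in Theorem 2 gives
$$H_0(\mathfrak g,N)=E^*_{\mu^\dagger}\otimes V_{\beta^0},\qquad H_1(\mathfrak g,N)=E^*_{(\mu_1+e,\mu_2,\dots)^\dagger}\otimes V_{\beta^0+(e)} .$$
The first space is nonzero because $\mu_1\le n$. With our grading, a summand $E_\alpha^*\otimes V_\beta$ therefore lies in degree $|\alpha|-|\mu|$. So $H_0$ lies in degree $0$ and $H_1$ in degree $e$. Finally, $H_1=0$ exactly when $\mu_1+e=\lambda_m^\dagger+1$ exceeds $n$.

**(b)** Now $e=1$. Apply (3) with $i=0,1$ and $j\ge1$. It shows that $N_1^*\to N_0^*\otimes B_1$ is injective and that
$$N_{j+1}^*=\ker\big(N_j^*\otimes B_1\to N_{j-1}^*\otimes B_2\big)\qquad(j\ge1).$$
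This is the recursion that defines the first linear strand of the resolution of $M$.

With $j=0$, equation (3) gives the stated $M_0$ and $M_1$ as $\mathfrak s_0$-modules. In the orthogonal cases, twist the $G$-action on $N$ by $\det V$ if necessary, so that $M_0$ is as stated as a $G$-module.

The stated $M_1$, if nonzero, is a $G$-summand of
$$M_0\otimes B_1=(E_{\mu^\dagger}\otimes E)\otimes(V_{\beta^0}\otimes V).$$
It is a Pieri component of the first factor tensored with the Cartan component of the second. Each of its $\mathfrak s_0$-constituents therefore occurs only once in $M_0\otimes B_1$. So exactly one $\mathfrak s_0$-submodule of $M_0\otimes B_1$ has this quotient. This determines both the linear relations and the $G$-structure of $M_1$, which proves (b).

**(c)** Suppose $\lambda_1\le d$, so that $\lambda_t^\dagger=0$ for $t>m-n$. Then $\mu=\varnothing$, and for $\ell(\gamma)\le n$ formula (2) becomes
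$$\alpha=\gamma,\qquad \beta=\beta^0+\gamma.$$
Thus $H_i(\mathfrak g,N)$ lies in degree $i$. By (3), $\mathbf L(N)$ is a linear, hence minimal, free resolution of $M$, and $M$ has the decomposition (1) over $\mathfrak s_0$.

It follows that *every equivariant $B$-module that is generated in degree $0$ and has the decomposition (1) is isomorphic to $M$*. Indeed, by the proof of (b), such a module has the same linear relations as $M$. It is therefore a quotient of $M$, and the dimensions agree in every degree.

We check that $\mathcal M$ is generated in degree $0$. Let $\sigma\in\mathcal M_0$ be a highest weight vector of weight $(k^n\mid\beta^0)$. Write the generic matrix in weight bases of $E$ and $V$, ordered by decreasing weight. Let $f_\gamma\in B$ be the product of its leading principal minors of sizes $\gamma_1^\dagger,\gamma_2^\dagger,\dots$. This is a highest weight vector of weight $(\gamma\mid\gamma)$, and it takes the value $1$ at the point $(I_n\ 0)$ of $\operatorname{Spec}B$.

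The module $\mathcal M$ is the space of sections of a vector bundle on the smooth variety
$$Z=\{(R,\varphi): R\text{ an isotropic }n\text{-plane},\ \varphi\in\operatorname{Hom}(E,R)\}.$$
If $Z$ is irreducible, then $f_\gamma\sigma\neq0$, since neither factor vanishes identically. The only reducible case is $V$ orthogonal of dimension $2n$. There $\sigma$ is the $k$-th power of the leading Plücker coordinate, so $f_\gamma\sigma$ is nonzero at $(I_n\ 0)$.

In all cases, then, $f_\gamma\sigma$ generates the irreducible summand $E_\gamma\otimes V_{\beta^0+\gamma}$ of (1). Hence $\mathcal M=B\mathcal M_0$, and so $\mathcal M\cong M$.

Finally, $I^k$ is generated by the summand of $B$ indexed by $(k^n)$. By Pieri's rule it involves only summands indexed by partitions $(k^n)+\gamma$. It contains all of these, because $f_{(k^n)+\gamma}=f_\gamma f_{(k^n)}$. So $I^k(nk)$ is generated in degree $0$ and has the decomposition (1) for $\lambda^\dagger=(k^d)$. It too is isomorphic to $M$.

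**(d)** By (c) and Koszul duality, $\mathbf R(\mathcal M)$ is a linear, hence minimal, free resolution of $N$.

Suppose that the $i$-th syzygy module $K$ in this resolution is a graded $\mathfrak s$-module, as it is for $i=0$. It is generated over $\mathfrak g$ by its lowest piece $K_i\cong H_i(\mathfrak g,N)$. This piece is a semisimple $\mathfrak s_0$-module, and $\mathfrak s_{<0}$ kills it for degree reasons. So the minimal free cover of $K$ is the $\mathfrak s$-linear map
$$\mathrm U(\mathfrak g)\otimes K_i=\mathrm U(\mathfrak s)\otimes_{\mathrm U(\mathfrak s_{\le0})}K_i\longrightarrow K .$$
Its source is a direct sum of parabolic Verma modules, and its kernel is again a graded $\mathfrak s$-module. Induction on $i$ finishes the proof. This last argument is the same as in [S16]. ∎

## 5. Varieties of complexes

Let $\dim E=n$, $\dim F=p$ and $\dim V=a+b$, with $1\le n\le a$ and $1\le p\le b$. Now $V$ carries no form. Put $G=\mathrm{GL}(E)\times\mathrm{GL}(V)\times\mathrm{GL}(F)$ and
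$$B=\operatorname{Sym}(E\otimes V^*\oplus V\otimes F^*)/(E\otimes F^*).$$
This is the coordinate ring of the variety of complexes $E\to V\to F$, and it is a complete intersection (see [DS]). Its Koszul dual is $\mathrm U(\mathfrak g)$, where
$$\mathfrak g=(E^*\otimes \Pi V\oplus \Pi V^*\otimes F)\oplus(E^*\otimes F)\ \subset\ \mathfrak s=\mathfrak{gl}(E\oplus\Pi V\oplus F).$$

Let $k,l\ge0$ and $\dim U=k+l$. In Sam's normalization, the oscillator representation is
$$\Omega=(\det E^*)^k\otimes(\det F)^l\otimes\operatorname{Sym}(U\otimes E^*\oplus U^*\otimes F)\otimes\textstyle\bigwedge(U^*\otimes V)\otimes(\det U)^a\otimes(\det V^*)^l .$$
Let $\lambda,\lambda'$ be partitions with $\ell(\lambda)+\ell(\lambda')\le k+l$, $\lambda_{n+1}\le a$ and $\lambda'_{p+1}\le b$. Let $N$ be the multiplicity space in $\Omega$ of the $\mathrm{GL}(U)$-module of highest weight $(\lambda_1,\lambda_2,\dots,-\lambda'_2,-\lambda_1')$, graded from degree $0$. It is irreducible by Howe duality [CLZ, Theorem 3.3]. Sam's $U$ is our $U^*$, so $N$ is his $\mathcal N^{k,l}_{\lambda',\lambda}$.

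Let $\gamma,\gamma'$ be partitions with $\ell(\gamma)\le n$ and $\ell(\gamma')\le p$. Define $\alpha,\beta$ by (2) with $a$ in place of $m$. Define $\alpha',\beta'$ by (2) with $(\gamma',\lambda',b,l)$ in place of $(\gamma,\lambda,m,k)$. Put
$$T(\gamma,\gamma')=E_\alpha^*\otimes\mathbf S_{(\beta_1,\dots,\beta_a,-\beta'_b,\dots,-\beta'_1)}V\otimes(\det F)^l\otimes\mathbf S_{\alpha'}F .$$

**Theorem 4.** $H_i(\mathfrak g,N)\cong\bigoplus_{|\gamma|+|\gamma'|=i}T(\gamma,\gamma')$.

*Proof.* Replace $E^*$ and $F$ by superspaces $X$ and $Y$. As in (5), $\mathfrak g$ acts by sums of products of multiplication and Clifford operators. After the supertrace characters are removed, each term of the Chevalley–Eilenberg complex is a sum of summands of modules $X^{\otimes r}\otimes Y^{\otimes s}$. The proof of Lemma 3 therefore applies, with $X=E^*\oplus\Pi E'^*$ and $Y=F\oplus\Pi F'$.

So we may compute with $X=\Pi E'^*$ and $Y=\Pi F'$, where $\dim E'=\dim F'=q$ is large. We must keep the constituents $\mathbf S_{\alpha^\dagger}(E'^*)\otimes\mathbf S_{\alpha'^\dagger}(F')$ with $\alpha_1^\dagger\le n$ and $\alpha_1'^\dagger\le p$.

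Now $\mathfrak s$ becomes $\mathfrak{gl}(V')$, where $V'=E'\oplus V\oplus F'$, and $\mathfrak g$ becomes the block lower triangular nilradical. The supertrace character is $(\det E')^k\otimes(\det F'^*)^l$. The isomorphism of Clifford modules
$$\textstyle\bigwedge(U\otimes E'^*)\cong\bigwedge(U^*\otimes E')\otimes(\det U)^q\otimes(\det E'^*)^{k+l}$$
identifies $\Omega$ with $\bigwedge(U^*\otimes V')\otimes(\det U)^{a+q}\otimes(\det V'^*)^l$. By the dual Cauchy formula, $N$ becomes the irreducible module of highest weight
$$\Lambda=(k-\lambda^\dagger_{a+q},\dots,k-\lambda_1^\dagger,\ \lambda_1'^\dagger-l,\dots,\lambda'^\dagger_{b+q}-l).$$

Number the coordinates $t=a+q,\dots,1,0,\dots,1-b-q$. Adding a constant to $\rho$, we may take its $t$-th coordinate to be $t$. Write $\Lambda+\rho=(h_t)$. All entries of $\Lambda$ lie between $-l$ and $k$, so
$$h_t\le k\quad(t\le0),\qquad h_t>-l\quad(t\ge1).$$

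Consider a summand in Kostant's theorem with $\alpha_1^\dagger\le n$ and $\alpha_1'^\dagger\le p$.

- Every $E'$-coordinate of $w(\Lambda+\rho)$ is at least $k-n+a+1>k$, so it is an $h_t$ with $t\ge1$.
- Every $F'$-coordinate is at most $p-l-b\le-l$, so it is an $h_t$ with $t\le0$.

The $V$-block contains the remaining entries in decreasing order. Hence $w$ is the product of a shuffle of the coordinates $t\ge1$ and a shuffle of the coordinates $t\le0$. The first is the shuffle of Step 3, with $m=a$. After reversing and negating the coordinates, the second is the same with the data $(\lambda',b,l)$. Their lengths add, and the formula follows. ∎

When $\lambda_1\le a-n$ and $\lambda'_1\le b-p$, Sam's geometric module is defined as follows. Let $Z$ be the variety of tuples $(R,R',\varphi,\psi)$, where $R\subseteq R'\subset V$, $\dim R=n$, $\dim V/R'=p$, $\varphi\colon E\to R$ and $\psi\colon V/R'\to F$. It is smooth and irreducible. Put
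$$\mathcal M=H^0\Big(Z,\ (\det E\otimes\det R^*)^k\otimes\mathbf S_\nu\big((R'/R)^*\big)\otimes\big(\det(V/R')\otimes\det F^*\big)^l\Big),$$
where $\nu=(k-\lambda^\dagger_{a-n},\dots,k-\lambda_1^\dagger,\lambda_1'^\dagger-l,\dots,\lambda'^\dagger_{b-p}-l)$.

**Theorem 5** (Sam [S16, Theorems 5.1.5, 5.3.1]). *Put $e=\lambda_a^\dagger-\lambda^\dagger_{a+1}+1$ and $e'=\lambda_b'^\dagger-\lambda'^\dagger_{b+1}+1$.*

1. *The module $N$ is generated in degree $0$. It has minimal relations of degree $e$ if $\lambda_a^\dagger<n$, of degree $e'$ if $\lambda_b'^\dagger<p$, and no others.*
2. *If $e=e'=1$, then Theorem 1(b) holds with $M_0=T(\varnothing,\varnothing)^*$ and $M_1=T((1),\varnothing)^*\oplus T(\varnothing,(1))^*$.*
3. *If $\lambda_1\le a-n$ and $\lambda_1'\le b-p$, then $M\cong\mathcal M$, the complex $\mathbf L(N)$ is its minimal free resolution, and Theorem 1(d) holds.*

*Proof.* We follow §4. The cases $i=0,1$ of Theorem 4 give part 1.

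For part 2, the statement about the linear strand follows from (3) as before. The two summands of $M_1$ lie in $M_0\otimes E\otimes V^*$ and $M_0\otimes V\otimes F^*$ respectively, and these spaces have different degrees in $E$. Each nonzero summand is a Pieri component tensored with a Cartan component, so it occurs once in $M_0\otimes B_1$. This gives uniqueness.

Under the hypotheses of part 3, formula (2) gives $\alpha=\gamma$ and $\alpha'=\gamma'$. It also shows that $\beta$ and $\beta'$ are obtained from their values at $\varnothing$ by adding $\gamma$ and $\gamma'$. So $H_i(\mathfrak g,N)$ lies in degree $i$, and $\mathbf L(N)$ resolves $M\cong\bigoplus T(\gamma,\gamma')^*$. By the Cauchy formula and Borel–Weil, $\mathcal M$ has the same decomposition.

Let $f_\gamma(\varphi)$ and $f_{\gamma'}(\psi)$ be the products of minors that are highest weight vectors of shapes $\gamma$ and $\gamma'$. Each is a nonzero function on $Z$. Let $\sigma\in\mathcal M_0$ be a highest weight vector. Since $Z$ is irreducible, $f_\gamma(\varphi)f_{\gamma'}(\psi)\sigma$ is nonzero, and it generates $T(\gamma,\gamma')^*$. So $\mathcal M$ is generated in degree $0$, and $\mathcal M\cong M$ as in §4(c). The proof of (d) applies unchanged. ∎
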